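\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[2]{\bigskip\noindent #1) \textbf{#2.}\par\medskip\noindent\ignorespaces}
\title{Discs or annuli on totally real tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E20, 32V40}
\keywords{Totally real torus, holomorphic annulus, rational convexity}

\begin{document}

\begin{abstract}
We give a simpler proof of a theorem of Duval and Gayet: a generic totally real unknotted torus in $S^3\subset\C^2$ either is filled by holomorphic discs and rationally convex, or carries the boundary of a holomorphic annulus lying in its rational hull. We follow a single disc in each of a sequence of filled spheres, and control the limit by a degree and a linking number.
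\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the following question: which holomorphic curves of the unit ball $B$ of $\C^2$ have their boundary in a given torus of the sphere $S^3$?

Our tori are smooth. They are \emph{totally real} (no tangent plane is a complex line) and \emph{unknotted} (isotopic in $S^3$ to the torus $|z|=|w|$). The question comes from the study of hulls. The \emph{polynomial hull} $\hat K$ of a compact set $K$ consists of the points where every polynomial is bounded by its maximum modulus on $K$. The \emph{rational hull} consists of the points lying on no algebraic curve disjoint from $K$. When it reduces to $K$, one calls $K$ \emph{rationally convex}.

Gromov \cite{Gr} attached holomorphic discs to Lagrangian tori. For totally real tori Alexander obtained discs with one possibly singular boundary point \cite{A1}, and then showed that true discs may be missing \cite{A2}. Duval and Gayet \cite{DG1} discovered that, in the sphere, annuli make up for the missing discs. We reprove their result.

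\begin{theorem}
The totally real unknotted tori of $S^3$ contain a $C^\infty$-open and dense set whose members $T$ satisfy one of the following.
\begin{enumerate}
\item[(i)] $T$ is rationally convex, and is the boundary of a smooth solid torus embedded in $\bar B$ and foliated by holomorphic discs.
\item[(ii)] The rational hull of $T$ contains an embedded holomorphic annulus whose boundary lies in $T$.
\end{enumerate}
\end{theorem}

Both cases occur \cite{DG1}. The journal version \cite{DG2} also treats non generic tori, where a pair of discs may replace the annulus. We do not consider that extension.

We keep the starting point of Duval and Gayet. One side of $T$ unwinds in a covering of a pseudoconvex domain. There $T$ becomes a cylinder, which is approximated by spheres, and the spheres are filled by the theorem of Bedford and Klingenberg. The idea of reaching a periodic curve by monotone translations is theirs too. From this point \cite{DG1} builds a limit foliation, and then controls parametrized discs through length-area estimates, an analysis of their pinchings and Gromov compactness. The journal version approaches $T$ from the inside, as we shall, and works with normalized currents.

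None of this analysis is needed here. We take nested spheres and only one disc from each filling. Near its boundary such a disc is a graph, by a degree count, and Stokes' formula bounds its area locally. So the discs converge as analytic sets. Discs coming from nested spheres are disjoint, and a linking number then shows that the boundaries of two limits never cross. If some limit has a non compact boundary, its translates converge to a periodic strip, which covers the annulus. Otherwise the limits are discs passing through every point of $T$. They form the solid torus, and rational convexity is read off an explicit K\"ahler form. The filling theorem is used on compact domains only, and without its uniqueness and stability statements.

We first state the results we rely on.

\section{Background}

\head{a}{Filling spheres}
Put $\rho(y)=|y|^2-1$ and $\lambda=d^c\rho$, where $d^cu(v)=-du(iv)$. The kernel of $\lambda$ defines on an oriented surface of $S^3$ its oriented \emph{characteristic foliation}, singular at the complex points. By the Hopf lemma $\lambda$ is positive along the oriented boundary of a holomorphic curve attached to $S^3$.

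The next theorem is due to Bedford and Klingenberg \cite{BK} and Kruzhilin \cite{K}. See \cite{GS} for domains not contained in $\C^2$.

\begin{theorem}
Let $M$ be a finite covering of a compact strictly pseudoconvex domain $X\subset\bar B$ with smooth boundary. Let $S\subset\partial M$ be an embedded $2$-sphere lying over the interior of $\partial X\cap S^3$. After an arbitrarily $C^2$-small perturbation in $\partial M$, $S$ bounds a $3$-ball $\Sigma\subset M$ foliated by holomorphic discs, with $\Sigma\cap\partial M=S$. All but finitely many of these discs are embedded, smooth up to the boundary, disjoint from the complex points of $S$, and of Maslov index $2$.
\end{theorem}

The perturbation puts the hyperbolic points in quadratic normal form. This does not require moving $\partial M$, since in coordinates where $S^3$ is $\re w=|z|^2$ the surfaces $\im w=Q(z)$, with $Q$ a real quadratic form, are Bishop quadrics.

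We call \emph{regular} the discs described in the last sentence of the theorem. Their boundaries are dense in $S$. We need two remarks on a regular disc $\Delta$, which remain valid when $\Sigma$ is lifted to a covering of $M$.

First, \emph{$\partial\Delta$ meets each characteristic leaf at most once, and meets no closed leaf}. Indeed it separates the sphere, and the leaves always cross it in the same direction.

Second, \emph{$\Delta$ avoids every holomorphic disc whose boundary lies in $\partial M\setminus S$}. Indeed $\Delta$ can be shrunk to a point inside $\Sigma$, its boundary staying in $S$. So the intersection number is zero, and intersections of holomorphic curves are positive.

\head{b}{Holomorphic curves}
We use four standard facts. Below, $D$ is the unit disc.

\emph{Bishop's theorem} \cite{C2}. A sequence of analytic curves with locally bounded areas has a subsequence converging to an analytic curve, with a multiplicity on each irreducible component. Near a smooth point of the limit of multiplicity one, the curves are single graphs converging to it.

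\emph{Hurwitz's theorem}. An isolated zero of a holomorphic map from an open set of $\C^2$ to $\C^2$ persists under small holomorphic perturbations.

\emph{Boundary regularity} \cite{C1}. A continuous map on a closed half disc, holomorphic inside and sending the diameter into a smooth totally real surface, is smooth up to the open diameter.

\emph{Deformation of discs} \cite{F,HLS}. Let $(T_s)$ be a smooth family of totally real surfaces in $\C^2$. Let $F:\bar D\to\C^2$ be a smooth immersed holomorphic disc of Maslov index $2$ with boundary in $T_0$. Then $F=F_{0,0}$ for a smooth family of holomorphic discs $F_{s,t}$ with boundary in $T_s$, such that $\partial_tF_{0,0}$ is nowhere tangent to $F$.

\head{c}{Geometric function theory}
For a compact set $K\subset S^3$ one has $\hat K\cap S^3=K$, and the open set $B\setminus\hat K$ is pseudoconvex \cite{S}.

A compact holomorphic curve whose boundary lies in $T$ and is homologous to zero there belongs to the rational hull of $T$. Indeed, by the argument principle, a polynomial without zeros on $T$ has none on the curve.

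In the other direction, Duval and Sibony \cite[Theorem 3.1]{DS} proved that a compact totally real surface on which a K\"ahler form of $\C^2$ vanishes is rationally convex. For $T\subset S^3$ it suffices to have a smooth K\"ahler form on $\bar B$. To see this, write it $dd^cu$ with $u$ smooth on $\bar B$, extend $u$ slightly, and take its regularized maximum with $C(\rho-\epsilon)$, for $\epsilon$ small and $C$ large.

\section{Proof of the theorem}

\head{a}{The set up}
We begin by specifying the generic tori. The linking argument in the next lemma is that of \cite{DG1}.

\begin{lemma}
The following two conditions hold on an open dense set of totally real unknotted tori $T$.
\begin{enumerate}
\item[--] One of the closed solid tori $\omega$ bounded by $T$ in $S^3$ has a pseudoconvex neighborhood $W$ in $\C^2$ such that the core of $\omega$ has infinite order in $H_1(W,\Z)$.
\item[--] The characteristic foliation of $T$ is Morse--Smale: it has finitely many closed leaves, all hyperbolic, and every other leaf spirals from one of them to another.
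\end{enumerate}
\end{lemma}

\begin{proof}
The second condition is open and dense \cite[\S4.6]{Ge}. The first is clearly open, so let us prove its density. Call $\omega_1,\omega_2$ the two closed sides of $T$, and put $U_1=\bar B\setminus\hat\omega_2$ and $U_2=\bar B\setminus\hat\omega_1$. Then $U_i$ is open in $\bar B$ and contains the interior of $\omega_i$.

These two sets are disjoint. Otherwise there are a point $x\in B$ and polynomials with $|P_i(x)|>\max_{\omega_i}|P_i|$ for $i=1,2$. The curve $P_1=P_1(x)$ meets $S^3$ only in $\omega_2$, so $P_2$ violates the maximum principle on it.

The cores of $\omega_1$ and $\omega_2$ have linking number $\pm1$. Hence non zero multiples of them cannot bound disjoint chains in $\bar B$, and one core, say the first, has infinite order in $H_1(U_1,\Z)$. Shrink $\omega_1$ slightly to a solid torus $\omega$ contained in its interior. For $r<1$ close to $1$ the set $W=r^{-1}(U_1\cap B)$ is a suitable neighborhood of $\omega$.
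\end{proof}

Fix such a torus. Let $\psi\geq0$ be a smooth plurisubharmonic exhaustion of $W$ vanishing near $\omega$, and let $X$ be the component of $\{\rho+C\psi\leq0\}$ containing $\omega$. By Sard's theorem we can choose $C>0$ so that $X$ is a compact strictly pseudoconvex domain with smooth boundary. It lies in $\bar B$ and coincides with $\bar B$ near $\omega$.

As $H_1(X,\Z)$ is finitely generated, some smooth map $X\to\R/\Z$ has non zero degree on the core of $\omega$. It defines an infinite cyclic covering $p:Y\to X$ and lifts to a function $h:Y\to\R$. We pull back $\rho$, $\lambda$ and the metric to $Y$. A component of $p^{-1}(\omega)$ is a solid cylinder $\R\times\bar D$, with coordinates $(t,\zeta)$. Its stabilizer is generated by a deck transformation $\tau$ acting by $t\mapsto t+1$. Its boundary $\tilde T=\R\times\partial D$ covers $T$.

Consider in the solid cylinder the ellipsoids
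\[
E_m=\{t^2/m^2+|\zeta|^2=1-1/m\},\qquad m\geq2 .
\]
Each one embeds in the boundary of a finite covering $Y/\tau^N$ of $X$. So after a perturbation, which we take very small in terms of $m$, it has a filling. Being a ball, this filling lifts to $Y$.

Call a sequence $(\Delta_n)$ \emph{admissible} if $\Delta_n$ is a regular disc of a sphere $S_n=\tau^{k_n}E_{m_n}$, with $m_n\to\infty$ and $k_n/m_n\to0$. These spheres converge locally to $\tilde T$ in the $C^2$ sense. They lie in the open solid cylinder and eventually enclose any compact subset of it. The areas of their slices $j\leq t\leq j+1$ are uniformly bounded, by convexity. Every point of $\tilde T$ is a limit of points of $\partial\Delta_n$ for some admissible sequence.

\head{b}{Limit curves}
Convergence is always understood locally in $Y$.

\begin{lemma}
Let $(\Delta_n)$ be admissible and let $x\in\tilde T$ be a limit of points of $\partial\Delta_n$. The limit of a subsequence contains a connected, simply connected, properly embedded holomorphic curve $A\subset Y$, smooth up to its boundary, with $x\in\partial A=A\cap\partial Y\subset\tilde T$.

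The boundary $\partial A$ is a union of components of $\lim\partial\Delta_n$. It is uniformly transversal to the characteristic foliation and meets each leaf at most once. Near each of its points the $\Delta_n$ are single graphs converging uniformly to $A$.
\end{lemma}

We call $A$ a \emph{limit curve}. Note that $\tau^{\pm1}A$ is again a limit curve.

\begin{proof}
We extract subsequences freely.

\smallskip\noindent\emph{The boundaries.} We use a barrier which is classical in this subject (compare \cite{BG,BK}). Near a point of $\tilde T$, cut out $S_n$ in $\partial Y$ by a function $\sigma_n$, these functions converging in $C^2$ to an equation of $\tilde T$. Multiply them by a fixed cut-off function. For a small $\epsilon$ independent of $n$, the functions $\rho\pm\epsilon\sigma_n$ are plurisubharmonic on $Y$ and vanish on $\partial\Delta_n$. So they are non positive on $\Delta_n$, and their outer normal derivatives are non negative. This reads $\epsilon|d^c\sigma_n(v)|\leq\lambda(v)$ for the positive tangent vectors $v$ of $\partial\Delta_n$. By total reality $\lambda$ and $d^c\sigma_n$ form a coframe of $S_n$ near our point, uniformly in $n$. Hence
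\begin{equation}\label{tr}
|v|\leq C\lambda(v)
\end{equation}
on any given compact set for large $n$. By periodicity $C$ depends only on $T$.

Thus in a flow box of the characteristic foliation, $\partial\Delta_n$ consists of uniformly Lipschitz graphs over a transversal. At most one of them comes near the center of the box, since no leaf is met twice (\S1 a)). So the $\partial\Delta_n$ converge, locally as single arcs, to a properly embedded Lipschitz $1$-manifold $\Gamma\subset\tilde T$ satisfying \eqref{tr}. It meets each leaf at most once, as two transversal crossings would persist for $\partial\Delta_n$.

\smallskip\noindent\emph{Near the boundary.} Take any $x'\in\Gamma$ and identify $Y$ with $\bar B$ near it. Choose unitary affine coordinates $(z,w)$ centered at $x'$ with $w(y)=\langle y,x'\rangle-1$. On $\bar B$ we have $|y-x'|^2\leq-2\re w$. So if $Q$ is the square $|\re w|,|\im w|\leq\delta$, then
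\[
V=\bar B\cap\{w\in Q\}
\]
is a small convex neighborhood of $x'$. At $x'$ we have $\lambda=2\,d\im w$, while $d\re w$ vanishes on the tangent space of $S^3$. By \eqref{tr}, for $\delta$ small and $n$ large, $w$ maps $\partial\Delta_n\cap V$ bijectively onto an almost vertical arc joining the bottom of $Q$ to its top.

The degree of the proper map $w:\Delta_n\cap V\to Q$ is constant on each side of this arc, and jumps by one across it. It is $0$ on the right because $\re w\leq0$, so it is $1$ on the left. Therefore $\Delta_n\cap V$ is the graph $z=g_n(w)$ of a holomorphic function over the left part of $Q$.

The $g_n$ are uniformly bounded, and uniformly Lipschitz on the arcs. For $w_0$ in the middle half of the arc, the maximum principle gives $|g_n(w)-g_n(w_0)|\leq C'\re\sqrt{w_0-w}$, with $C'$ independent of $n$ and $w_0$. After halving $\delta$, the graphs thus converge uniformly up to the boundary to a graph bounded by $\Gamma$.

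\smallskip\noindent\emph{The area.} Put $\mu=1/\cosh(\epsilon h)$. Since $dh$ and $\lambda$ are bounded, for small $\epsilon$ the form $d(\mu\lambda)=\mu\,d\lambda+d\mu\wedge\lambda$ is at least $\frac12\mu\,d\lambda$ on complex lines, and its norm is $O(\mu)$. Now $\partial\Delta_n$ also bounds a disc in $S_n$, so Stokes' formula gives
\[
\int_{\Delta_n}\mu\,d\lambda\leq C''\int_{S_n}\mu\;d(\text{area}).
\]
The right side is bounded, because $\mu$ decays exponentially in $|t|$.

So Bishop's theorem applies off $\Gamma$, in a covering of a neighborhood of $X$. The discs converge to a set $K$ such that $K\setminus\Gamma$ is an analytic curve. This curve avoids $\partial Y$ by strict pseudoconvexity. Let $A$ be the closure of its irreducible component containing the graph at $x$. It has multiplicity one. Near each of its points on $\Gamma$ it is the graph found above. Parametrizing this graph conformally by a half disc, we see from boundary regularity and the Hopf lemma that $A$ is smooth and embedded there.

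\smallskip\noindent\emph{The topology.} Let $A^*$ be the set of points of $A\setminus\Gamma$ where $K$ is smooth. It is connected. Fix $a\in A^*$ and conformal parametrizations $f_n:D\to\Delta_n$ with $f_n(0)\to a$. By Montel's theorem $f_n$ converges to a map $f:D\to K$. Near each point of $A^*$ the $\Delta_n$ are single graphs, so the bounded functions $f_n^{-1}$ also converge, to a holomorphic function $\phi$ on $A^*$. As $\phi(a)=0$ we have $|\phi|<1$, whence $f\circ\phi=\mathrm{id}$.

It follows that $f$ maps $D$ into $A\setminus\Gamma$, and that $\phi\circ f=\mathrm{id}$ off a discrete set, by analytic continuation. Since $\phi$ extends to the normalization of $A\setminus\Gamma$, the map $f$ is this normalization. Finally a double point or a critical point of $f$ would give, in a local chart, an isolated zero of $(f(\zeta)-f(\zeta'))/(\zeta-\zeta')$. It would persist for the embeddings $f_n$ by Hurwitz's theorem, which is absurd. So $A\setminus\Gamma$ is an embedded copy of $D$.
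\end{proof}

\head{c}{Limit curves do not cross}
We say that an arc of $\tilde T$ \emph{crosses} another at $x$ if it visits both sides of the latter in every neighborhood of $x$.

\begin{lemma}
Let $A$ and $A'$ be limit curves. For every deck transformation $\kappa$, the curves $A$ and $\kappa A'$ are equal or have disjoint interiors. If $\partial A$ and $\partial A'$ share an arc, then $A=A'$. Finally $\partial A'$ crosses $\partial A$ nowhere.
\end{lemma}

\begin{proof}
Let $(\Delta_n)$ and $(\Delta'_m)$ be the sequences defining $A$ and $A'$, with spheres $S_n$ and $S'_m$. An isolated interior intersection of $A$ and $\kappa A'$ would force $\Delta_n$ to meet $\kappa\Delta'_m$ for all large $n$ and $m$. But for fixed $m$ and large $n$ the spheres $S_n$ and $\kappa S'_m$ are disjoint, hence so are the discs (\S1 a)). This proves the first claim. The second is the boundary uniqueness theorem applied to the graphs of \S2 b).

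Suppose now that $\partial A'$ crosses $\partial A$ at $x$. Then $A\neq A'$. In the neighborhood $V$ of $x$ of \S2 b), both boundaries are parametrized by $\im w$. Choose two levels $a<b$ at which $\partial A'$ lies on opposite sides of $\partial A$, and consider the convex body
\[
V'=V\cap\{a\leq\im w\leq b\}.
\]
Its boundary is a $3$-sphere, made of a round face and of closed flat faces. The curves $A$ and $A'$ do not meet on the flat faces.

Choose large indices such that $S'_m$ is enclosed by $S_n$, and $S_n$ by $S'_{m'}$. The discs $\Delta_n,\Delta'_m,\Delta'_{m'}$ trace three loops $\ell,\ell_-,\ell_+$ on $\partial V'$. By \S1 a) both $\Delta'_m$ and $\Delta'_{m'}$ avoid $\Delta_n$. So $\ell_-$ and $\ell_+$ both have linking number $0$ with $\ell$ in $\partial V'$.

On the other hand $\ell_-$ and $\ell_+$ are uniformly close to $A'\cap\partial V'$, so a small homotopy preserving the faces joins them. It can meet $\ell$ only in the round face. There, take coordinates $(u,\sigma,\im w)$ on $S^3$ in which $S_n$ is $\{\sigma=0\}$ and $\ell$ is $\{u=\sigma=0\}$. The homotopy moves an arc from $\{\sigma<0\}$ to $\{\sigma>0\}$, while one end stays in $\{u<0\}$ and the other in $\{u>0\}$. So its intersection number with $\ell$ is $\pm1$. The two linking numbers differ by one, a contradiction.
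\end{proof}

\head{d}{The alternative}
Either some limit curve has a non compact boundary component, or none has. We show here that the first case leads to (ii), and in \S2 e) that the second leads to (i).

Let us describe the characteristic foliation of $\tilde T$. It has no closed leaf. Indeed such a leaf would be hyperbolic and would persist on $S_n$. By \eqref{tr} a regular boundary passing nearby would cross it, contrary to \S1 a). So the closed leaves of $T$, which are parallel, wind $q\geq1$ times along the core of $\omega$. They lift to finitely many lines, each invariant under $\eta=\tau^q$.

These lines cut $\tilde T$ into \emph{bands}. The quotient of a band by $\eta$ is one of the annuli of $T$ between consecutive closed leaves. In such an annulus some closed transversal meets every leaf exactly once. So a band can be identified with $\R^2$, the leaves being vertical and $\eta$ being the unit translation of the horizontal coordinate $\xi$. As $\lambda$ is a nowhere zero multiple of $d\xi$, all the boundary arcs of limit curves lying over one annulus of $T$ run in the same horizontal direction.

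Let now $A$ be a limit curve with a non compact boundary component. By \eqref{tr}, $\partial A$ crosses one of our lines whenever it comes close to it, and this happens at most once for each line. So an end of the component stays in one band, at a definite distance from the lines. It is the graph of a bounded Lipschitz function $G$ over a half line, say $\xi>0$ after replacing $\tau$ by $\tau^{-1}$ if necessary.

Apply \S2 c) to $A$ and $\eta^{-1}A$. If $G(\xi+1)-G(\xi)$ vanishes on an interval, then $A=\eta^{-1}A$ and this difference vanishes identically. If not, a change of sign would produce a crossing. In both cases $G(\xi+j)$ is monotone in the integer $j$, so it converges to a periodic function. Call $\alpha$ the graph of the limit.

If $(\Delta_n)$ defines $A$ and $n(j)$ grows fast enough, the sequence $\eta^{-j}\Delta_{n(j)}$ is admissible, and the limit of its boundaries contains $\alpha$. We obtain a limit curve $A'$ with $\alpha\subset\partial A'$. As $A'$ and $\eta A'$ share $\alpha$, they are equal. The surface $A'/\eta$ is closed in the compact manifold $Y/\eta$, and its fundamental group is $\Z$. So it is a compact annulus.

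Consequently $\partial A'$ consists of two $\eta$-invariant curves $\alpha$ and $\beta$, running in opposite directions. The curve $\beta$ meets none of our lines, since it would do so infinitely often. So it is also a periodic graph in a band. Hence $\alpha/\eta$ and $\beta/\eta$ embed in $T$ as curves parallel to the closed leaves, with opposite orientations. They lie in different annuli of $T$, so they are disjoint, and their sum is homologous to zero in $T$.

A deck transformation preserving $A'$ must then preserve $\alpha$, so it is a power of $\eta$. By \S2 c), $p$ embeds the annulus $A'/\eta$ in $\bar B$. By \S1 c) its image lies in the rational hull of $T$. This is (ii).

\head{e}{The filling}
Suppose that all boundary components of limit curves are compact. Being simply connected, each limit curve is a closed disc. Its boundary is the limit of the whole of $\partial\Delta_n$, so its Maslov index is $2$. No non trivial deck transformation preserves it, so $p$ is injective on its interior (\S2 c)). Thus through each point of $T$ passes an immersed holomorphic disc $F$ of Maslov index $2$, injective on $D$, whose boundary lies in $T$ and is contractible in $\omega$. Since we have a disc through every point, no continuation argument as in \cite{Ze} is needed.

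Foliate a neighborhood of $T=T_0$ in $S^3$ by tori $T_s$, and deform $F$ into $F_{s,t}$ (\S1 b)). At $s=t=0$, divide the normal component of $\partial_sF_{s,t}$ by that of $\partial_tF_{s,t}$. The quotient is holomorphic on $D$. It is nowhere real on $\partial D$, because $\partial_sF_{s,t}$ is transversal to $T$ in $S^3$. By the maximum principle it is nowhere real on $\bar D$. So $\Phi(\zeta,s,t)=F_{s,t}(\zeta)$ is a local diffeomorphism to $\bar B$ for small $s,t$.

Two discs of such families, attached to distinct tori $T_s$ and $T_{s'}$, are disjoint. Indeed the inner boundary is contractible in its own solid torus, so the two boundaries have linking number zero. Consequently, if a disc of any of the families passes through $\Phi(\zeta,s,t)$, it stays near this point in the hypersurface $\Phi(\cdot,s,\cdot)$. Being holomorphic, it is tangent to the complex tangents of that hypersurface, so it locally coincides with $F_{s,t}$. Applied to $F$ itself, this shows that $F$ is injective on $\bar D$ as well. So $\Phi$ is an embedding for small $s,t$, and two discs of our families which meet are equal.

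Finitely many families cover $T$, and they fit together. For small $\epsilon$ their discs with $|s|<\epsilon$ foliate an open set $N$ of $\bar B$, and the boundaries fiber each $T_s$ over a circle. We get a smooth fibration
\[
(s,t):N\to\;]-\epsilon,\epsilon[\;\times\,\R/\Z
\]
by closed holomorphic discs. The solid torus of (i) is $\{s=0\}$.

It remains to find a K\"ahler form on $\bar B$ vanishing on $T$ (\S1 c)). We use Thurston's device \cite{Th} of adding a large form pulled back from the base. The closed form $ds\wedge dt$ vanishes on $T$. Its kernel is tangent to the discs, so it is of type $(1,1)$, and it is non negative after a choice of the sign of $t$.

Let $a(t)$ be the inverse of the integral of $\lambda$ over the circle of $T$ with parameter $t$. There is a smooth map $\theta:T\to\R/\Z$ with $d\theta=a(t)\lambda$ along these circles. The restriction of $d^cs$ to $T$ vanishes along the circles, and is nowhere zero by total reality. Hence
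\[
d\theta=a(t)\lambda+b\,d^cs\quad\text{on }T
\]
for some smooth function $b$, which we extend to $N$. Put $u=a(t)\rho+bs$. Then $d^cu$ restricts to $d\theta$ on $T$, so $dd^cu$ vanishes on $T$. Moreover $u$ is strictly subharmonic on the discs with $s=0$, hence on those with $s$ small.

Let $\chi(s)$ be a cut-off function supported in this range, with values in $[0,1]$ and equal to $1$ near $0$. Let $k(s)\geq0$ have compact support in $]-\epsilon,\epsilon[$ and be positive on the support of $\chi$. Consider
\[
dd^c\bigl(\chi(s)\,u+(1-\chi(s))\,\rho\bigr)+C\,k(s)\,ds\wedge dt ,
\]
extended by $dd^c\rho$ outside $N$. The first term is positive along the discs, since $\chi(s)$ is constant on each of them. It equals $dd^c\rho$ off the support of $\chi$. So for large $C$ the sum is a K\"ahler form on $\bar B$, and it vanishes on $T$. Hence $T$ is rationally convex, and we are in case (i). \qed

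\bigskip\noindent\textbf{Final remark.} The annulus of (ii) is located by the characteristic foliation. Its two boundary curves are closed transversals parallel to the closed leaves, and are separated from each other by such leaves.

\end{document}
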